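\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ycyl}{Y^{cy\ell}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}
\title{Solvability of the Yamabe problem\\ on cylindrical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akutagawa and Botvinnik found Yamabe minimizers on manifolds with cylindrical ends whenever the Yamabe constant lies strictly below its value at infinity. We determine what happens without this hypothesis, for ends of positive type. We attach a \emph{mass} to each end. If the masses do not vanish, a minimizer exists if and only if the metric is a limit of metrics satisfying the strict inequality. The condition on the masses is open and dense, and it cannot be omitted. We then classify the manifolds on which the problem is always solvable: they are exactly those with nonpositive cylindrical Yamabe invariant. Every other one, for instance $\R^n$ for any $n\ge3$, carries an \emph{open set} of cylindrical metrics that are not conformal to any metric of nonzero constant scalar curvature. Finally, for a generic cross-section, the minimizers of the canonical cylinder can be destroyed by arbitrarily small compactly supported perturbations.
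{\sc Key words:} \emph{cylindrical ends, Yamabe problem, conical singularities, mass, Pohozaev identity, non-existence.}
\end{abstract}

\section{Introduction}\label{s1}
Our aim is to decide when the Yamabe problem on a manifold with cylindrical ends has a solution, if no strict Aubin inequality is assumed. We first describe the setting and what is known.

\head{1.1. The Yamabe problem on cylindrical manifolds.}
Let $X$ be a connected open manifold of dimension $n\ge3$, obtained from a compact manifold by attaching $Z\times[0,\infty)$ to its boundary $Z=\bigsqcup_j Z_j$, where each $Z_j$ is connected. Put $X(T)=X\setminus(Z\times(T,\infty))$. Let $\cR$ be the space of \emph{cylindrical metrics}, that is, metrics $g$ of the form $h+dt^2$ on $Z\times[1,\infty)$, with the topology of $C^\infty$ convergence on $X(2)$. A metric which is a product only for large $t$ is moved into $\cR$ by a diffeomorphism. We write
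\[
\alpha=\frac{4(n-1)}{n-2},\qquad p=\frac{n+2}{n-2},\qquad q=p+1,\qquad L_g=-\alpha\Delta_g+R_g,
\]
\[
E_g(u)=\int_X(\alpha|du|^2+R_gu^2)\,d\sigma_g,\qquad Y(g)=\inf_{0\ne u\in L^{1,2}}\frac{E_g(u)}{\|u\|_q^2}.
\]
Here $L^{1,2}$ is the usual Sobolev space. The number $Y(g)$ is the cylindrical Yamabe constant of \cite{AB}, and $\Ycyl(X)=\sup_{\cR}Y(g)$ is the cylindrical Yamabe invariant. A \emph{minimizer} is a smooth positive $u\in L^{1,2}$ with $\|u\|_q=1$ and $E_g(u)=Y(g)$. It satisfies $L_gu=Y(g)u^p$. The Yamabe problem asks whether a minimizer exists.

Let $\lambda_j$ be the first eigenvalue of $\cL_h=-\alpha\Delta_h+R_h$ on $Z_j$, and let $\phi_j>0$ be the eigenfunction with $\int\phi_j^2=1$. If some $\lambda_j$ is negative, then $Y(g)=-\infty$. If $\min\lambda_j=0$, then $Y(g)\le0$, and the case $Y(g)<0$ is treated in \cite{AB}. If $\min\lambda_j=0$ and $Y(g)=0$, there is no minimizer $u$, because on an end with $\lambda_j=0$ the function $t\mapsto\int_{Z_j}u\phi_j$ would be affine and positive. What remains is the space of metrics with ends of positive type,
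\[
\cR^+=\{g\in\cR\mid \lambda_j>0\text{ for all }j\}.
\]
For $g\in\cR^+$ let $Y_j>0$ be the Yamabe constant of $(Z_j\times\R,h+dt^2)$, and let $Y_\infty(g)=\min_jY_j$. We call the $j$-th end \emph{lowest} if $Y_j=Y_\infty(g)$. One always has $Y(g)\le Y_\infty(g)$. Set
\[
\cS=\{g\in\cR^+\mid Y(g)<Y_\infty(g)\},\qquad \cM=\{g\in\cR^+\mid g\text{ has a minimizer}\}.
\]

\head{1.2. Earlier results.}
The main theorem of Akutagawa and Botvinnik \cite[Theorem A]{AB} says that $\cS\subset\cM$. They call this the generic case. They raise the problem of understanding the equality $Y(g)=Y_\infty(g)$, and they solve it when the common value is $Y(S^n)$. Akutagawa, Carron and Mazzeo \cite{ACM} extended the existence theorem to stratified spaces, again under a strict inequality.

A cylindrical end is conformal to the tip of a cone, and most later work concerns cones over Einstein manifolds. Viaclovsky \cite{Vi} showed that conformally compactified non-flat hyperk\"ahler ALE four-manifolds have no conformal orbifold metric of constant scalar curvature. Ju and Viaclovsky \cite{JV} proved compactness and existence theorems for orbifolds, in which the mass of an orbifold point enters. Their work is the closest precedent for Theorem A below. Freguglia and Malchiodi \cite{FM} verified the strict inequality for conical metrics with strictly stable Einstein links and a generic first order term. See also \cite{FMM} for min-max solutions in dimension four, and \cite{AM} for non-existence on spheres with an edge singularity. In this paper the ends are exact products, as in \cite{AB}, but their cross-sections are arbitrary.

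\head{1.3. A criterion for existence.}
A metric in $\cR^+$ with $Y(g)\le0$ belongs to $\cS$, so suppose that $Y(g)>0$. Put $a_j=\sqrt{\lambda_j/\alpha}$. There is a unique solution $\psi_j$ of $L_g\psi_j=0$ which decays on the other ends and satisfies
\[
\psi_j=\phi_j\,(e^{a_jt}+\m_je^{-a_jt})+o(e^{-a_jt})
\]
on the $j$-th end. We call $\m_j$ the \emph{mass} of this end. For a round end it is, up to a positive factor, the constant term of the Green function in Schoen's solution of the Yamabe problem \cite{Sc}. Let $\overline\cS$ be the closure of $\cS$ in $\cR^+$.

\head{Theorem A.} {\it Let $g\in\cR^+$ and $Y(g)>0$.
\begin{enumerate}
\item[{\bf(a)}] If some lowest end has positive mass, then $g\in\cS$.
\item[{\bf(b)}] If no lowest end has zero mass, then $g$ has a minimizer if and only if $g\in\overline\cS$. The inclusion $\cM\subset\overline\cS$ holds without any condition on the masses.
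\end{enumerate}
The metrics all of whose masses are nonzero form an open dense subset of $\{g\in\cR^+\mid Y(g)>0\}$.}
\medskip

Part (b) yields minimizers in cases where $Y(g)=Y_\infty(g)$. Examples are given in Proposition \ref{example}.

\head{1.4. Manifolds on which the problem is always solvable.}
One might hope that $\cM=\cR^+$, or at least that $\cM$ is dense. The next theorem settles both questions for every $X$.

\head{Theorem B.} {\it The following conditions are equivalent:
\[
\text{\bf(i)}\ \ \cM=\cR^+;\qquad \text{\bf(ii)}\ \ \cM\text{ is dense in }\cR^+;\qquad \text{\bf(iii)}\ \ \Ycyl(X)\le0.
\]
Moreover, if $\Ycyl(X)>0$, then there is a nonempty open set $\mathcal O\subset\cR^+$ such that, for every $g\in\mathcal O$, we have $Y(g)=Y_\infty(g)>0$ and the conformal class of $g$ contains no metric of nonzero constant scalar curvature, complete or not. Its scalar-flat metrics have infinite volume.}
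\medskip

If $M$ is a closed manifold of positive scalar curvature, then $\Ycyl(M\setminus\{pt\})>0$ by \cite{AB}. Thus every such $M$ of dimension at least three, the sphere included, has metrics with a single conical point for which the Yamabe equation has no finite volume solution. This persists under all small deformations through cylindrical conformal classes. To our knowledge, the earlier non-existence results all concern special metrics.

\head{1.5. Threshold metrics.}
Let $\cR^0$ be the set of $g\in\cR$ with all $\lambda_j=0$. We call $g_*\in\cR^0$ a \emph{threshold metric} if $L_{g_*}\psi=0$ has a bounded positive solution and, when $n\ge6$, the Weyl tensor of $g_*$ vanishes nowhere. Such metrics exist whenever $\Ycyl(X)>0$. Near them the mass decides everything, much as the regular part of the Green function does in Druet's theorem on the Brezis--Nirenberg problem \cite{Dr1}.

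\head{Theorem C.} {\it Assume that $X$ has one end. Every threshold metric has a neighborhood in which the following conditions on $g\in\cR^+$ with $Y(g)>0$ are equivalent:
\begin{enumerate}
\item[{\bf(i)}] the mass is positive;
\item[{\bf(ii)}] $Y(g)<Y_\infty(g)$;
\item[{\bf(iii)}] $g$ has a minimizer;
\item[{\bf(iv)}] $g$ is conformal to a metric of constant positive scalar curvature.
\end{enumerate}
If $\Ycyl(X)>0$, then some $g\in\overline\cS$ has zero mass and no minimizer.}
\medskip

So the natural guess $\cM=\overline\cS$ is false, and the hypothesis on the masses is needed in both parts of Theorem A.

\head{1.6. Canonical cylindrical manifolds.}
The metrics in Theorem B have small $\lambda_j$. Non-existence also occurs for a prescribed generic cross-section. Recall from \cite{AB} that the product $h+dt^2$ on $Z\times\R$ has a minimizer whenever it lies in $\cR^+$.

\head{Theorem D.} {\it Let $Z$ be closed and connected. Among the metrics $h$ on $Z$ for which $\cL_h$ is positive, there is an open dense set with the following property. The product $h+dt^2$ is a limit of metrics on $Z\times\R$ which agree with it for $|t|\ge1$ and lie in the interior of $\cR^+\setminus\cM$.}
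\medskip

The round sphere is an exception, by the solution of the classical Yamabe problem. We do not determine all the exceptional cross-sections. Nor do we have a criterion for a lowest end of zero mass, apart from Theorem C.

\head{1.7. The plan of the paper.}
Section \ref{s2} treats solutions on an end and defines the mass. Theorem A is proved in Section \ref{s3}. In Section \ref{s4} we construct threshold metrics and study solutions near them. Theorems B and C follow in Section \ref{s5}, and Theorem D is proved in Section \ref{s6}. The Appendix contains a local Harnack type inequality.

\section{Cylindrical ends and their masses}\label{s2}
{\bf 2.1. Preliminaries.} We use the following results of Akutagawa and Botvinnik.

\begin{Fact}\label{AB}{\rm\cite[Section 2 and Theorems A, C, D, F]{AB}}
If $g\in\cR$ and $Y(g)>0$, then $g\in\cR^+$. For $g\in\cR^+$ the following hold.
\begin{enumerate}
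\item[{\bf(i)}] $-\infty<Y(g)\le Y_\infty(g)$, and $g$ has a minimizer if the second inequality is strict.
\item[{\bf(ii)}] Each $Y_j$ is positive and is attained by a minimizer on $Z_j\times\R$. Also $Y_j\le Y(S^n)$, with equality only if $Z_j$ is a round sphere.
\item[{\bf(iii)}] If $Y(g)=Y(S^n)$, then the ends are round and $(X,g)$ is conformal to a punctured sphere. The round metric then provides a minimizer.
\end{enumerate}
\end{Fact}

Let $E_{g,T}$ be the part of the integral $E_g$ taken over $X(T)$. For $g\in\cR^+$ the form of $\cL_h$ dominates the $L^{1,2}(Z)$ norm. Hence
\begin{equation}\label{garding}
\|u\|^2_{L^{1,2}(X(T))}\le C\,E_{g,T}(u)+C'\|u\|^2_{L^2(X(1))},\qquad 1\le T\le\infty,
\end{equation}
with constants independent of $T$ and locally uniform in $g$. It follows that $Y$ and $Y_j$ are continuous on $\cR^+$, that $\cS$ is open, and that $E_g$ is coercive on $L^{1,2}$ when $Y(g)>0$.

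We also use the standard rescaling argument, which rests on the classification theorem of Caffarelli, Gidas and Spruck \cite{CGS}.

\begin{Fact}\label{bubble}
Let $v_i>0$ solve $L_{g_i}v_i=\kappa_iv_i^p$ on a ball $B$, where $\kappa_i\to\kappa>0$ and the $g_i$ are uniformly equivalent and bounded in $C^3$. Suppose that $\sup_{B'}v_i\to\infty$ for some $B'\Subset B$. Let $y_i$ maximize $\operatorname{dist}(\cdot,\p B)^{(n-2)/2}v_i$, and put $M_i=v_i(y_i)$. Then the rescalings at $y_i$ by $M_i^{-2/(n-2)}$ subconverge to a standard bubble on $\R^n$. In particular, with $c=c(n,\kappa)>0$,
\[
\liminf M_i\int_Bv_i^p\ge c,\qquad \liminf\int_Bv_i^q\ge(Y(S^n)/\kappa)^{n/2}.
\]
\end{Fact}

Consequently a minimizer with $Y(g)>0$ tends to zero at infinity. Moreover, minimizers are uniformly bounded as long as the metrics stay uniformly $C^3$-close to a fixed cylindrical metric and $Y(g)$ stays in a compact subset of $(0,Y(S^n))$.

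\head{2.2. Solutions on an end.}
Fix an end with $\lambda_j\ge0$, and drop the index $j$. For a function $u$ on it, write
\[
u=\bar u(t)\phi+u^\perp,\qquad \bar u(t)=\int_{Z_j}u\phi\,d\sigma_h .
\]
Put $A=(\cL_h/\alpha)^{1/2}$. Its first eigenvalue is $a=\sqrt{\lambda/\alpha}$, and $A\ge b$ on $\phi^\perp$ for some $b>a$. Let $u>0$ solve $L_gu=\kappa u^p$, with $\kappa u^{p-1}$ bounded. The Harnack inequality and elliptic estimates give
\begin{equation}\label{harnack}
C^{-1}\bar u(t)\le u(x,t)\le C\bar u(t),\qquad |\nabla u|+|\nabla^2u|\le C\bar u(t)\qquad(t\ge2).
\end{equation}
Projecting the equation onto $\phi$, we get
\begin{equation}\label{ode}
\alpha\bar u''=\lambda\bar u-\kappa\int_{Z_j}u^p\phi .
\end{equation}
The \emph{Pohozaev invariant} of $u$ on this end is
\begin{equation}\label{poh}
\begin{split}
P_j(u)&=\int_{Z_j\times\{t\}}\Big(\alpha u_t^2-u\cL_hu+\frac{2\kappa}qu^q\Big)\\
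&=\alpha(\bar u')^2-\lambda\bar u^2+\alpha\big\langle(\p_t+A)u^\perp,(\p_t-A)u^\perp\big\rangle+\frac{2\kappa}q\int_{Z_j} u^q.
\end{split}
\end{equation}
It does not depend on $t$, since its derivative is $2\int u_t(\alpha u_{tt}-\cL_hu+\kappa u^p)=0$. By (\ref{harnack}) it vanishes if $\liminf_{t\to\infty}\bar u=0$. In particular it vanishes for a minimizer.

\begin{Lemma}\label{modes}
Let $\psi>0$ solve $L_g\psi=0$ on the end. Then $\bar\psi''=a^2\bar\psi$ and $(\p_t+A)\psi^\perp=0$. Hence $\psi^\perp$ and its derivatives are $O(e^{-bt})$, and $P_j(\psi)=\alpha(\bar\psi')^2-\lambda\bar\psi^2$.
\end{Lemma}
\begin{proof}
Expand $\psi$ in eigenfunctions of $A$. The coefficient for an eigenvalue $a'>a$ is a combination of $e^{a't}$ and $e^{-a't}$. It is $O(\bar\psi)$ by (\ref{harnack}), so the growing term is absent.
\end{proof}

\head{2.3. The mass.}
Let $Y(g)>0$. Let $\eta_j$ be a cut-off function supported in $Z_j\times[1,\infty)$ and equal to $1$ for $t\ge2$. By coercivity there is a unique $\xi_j\in L^{1,2}$ such that
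\[
\psi_j=\eta_j\phi_je^{a_jt}+\xi_j
\]
solves $L_g\psi_j=0$. The negative part of $\psi_j$ lies in $L^{1,2}$, and testing the equation with it shows that it vanishes. Thus $\psi_j>0$. The mass is defined by $\bar\psi_j=e^{a_jt}+\m_je^{-a_jt}$ on the $j$-th end. It depends continuously on $g$, and Lemma \ref{modes} gives
\begin{equation}\label{massP}
P_j(\psi_j)=-4\lambda_j\m_j .
\end{equation}

\begin{Lemma}\label{variation}
Let $g,g'\in\cR^+$ have positive Yamabe constants and agree for $t\ge1$. Put $D=E_{g'}-E_g$, which is an integral over $X(1)$. Then
\[
2\alpha a_j\big(\m_j(g')-\m_j(g)\big)=-D(\psi_j)+\rho,\qquad \rho\ge0,
\]
where $\psi_j$ is taken with respect to $g$, and $\rho=O(\|g'-g\|_{C^2}^2)$ as $g'\to g$.
\end{Lemma}
\begin{proof}
Let $\psi_j+\zeta$ be the corresponding solution for $g'$, so that $\zeta\in L^{1,2}$. Green's formula on $X(T)$, with $T\to\infty$, gives
\[
D(\psi_j,\psi_j+\zeta)=2\alpha a_j\big(\m_j(g)-\m_j(g')\big).
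\]
Testing both equations with $\zeta$ gives $E_{g'}(\zeta)=-D(\psi_j,\zeta)$. So $\rho=E_{g'}(\zeta)$, and the bound on $\rho$ follows from coercivity.
\end{proof}

For a trace-free symmetric tensor $k$, viewed as an endomorphism, the metric $ge^{sk}$ has the same volume form as $g$.

\begin{Lemma}\label{decrease}
Let $g\in\cR$ and let $u$ be a smooth positive function. There are metrics $g'\in\cR$ arbitrarily close to $g$, equal to $g$ outside a ball in $X(1)$, with $d\sigma_{g'}=d\sigma_g$ and $(E_{g'}-E_g)(u)<0$.
\end{Lemma}
\begin{proof}
By conformal covariance on the ball we may assume that $u=1$. For $g'=ge^{sk}$, the difference in question is then the change in total scalar curvature. Its second derivative at $s=0$ is
\[
\int\Big(-\tfrac12|\nabla k|^2+|\operatorname{div}k|^2+O(|k|^2)\Big)\,d\sigma_g .
\]
Take $k=\cos(Nx^1)k_0$, where $x^1$ is a coordinate and $k_0\not\equiv0$ is trace-free, compactly supported, and annihilates $\nabla x^1$. Such a $k_0$ exists because $n\ge3$. For large $N$ the second derivative is negative, so the difference is negative for small $s$ of a suitable sign.
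\end{proof}

\section{Existence of Yamabe minimizers}\label{s3}
{\bf 3.1. Ends of positive mass.} We adapt Schoen's test function \cite{Sc}. The minimizer on the cylinder is not explicit, but only its leading asymptotic term is needed.

\begin{Theorem}\label{positive}
If $Y(g)>0$ and $\m_j>0$, then $Y(g)<Y_j$.
\end{Theorem}
\begin{proof}
We drop the index on $a,\phi,\eta,\xi,\psi,\m$. Let $U$ be a minimizer on $Z_j\times\R$, and put $F(t)=Y_j\int_{Z_j}U^p\phi$. Since $U$ tends to zero at infinity, $F=o(\bar U)$. By (\ref{ode}) and the maximum principle, $\bar U=O(e^{-a'|t|})$ for every $a'<a$. Also
\[
\bar U(t)=\frac1{2\alpha a}\int e^{-a|t-\tau|}F(\tau)\,d\tau .
\]
As $p>1$, it follows that $U\le Ce^{-a|t|}$ and
\[
\lim_{t\to-\infty}e^{-at}\bar U(t)=c:=\frac1{2\alpha a}\int e^{-a\tau}F(\tau)\,d\tau\in(0,\infty).
\]
Put $U_s(x,t)=U(x,t-s)$ and $\eps=ce^{-as}$, and let $s\to\infty$. Any local limit of $U_s/\eps$ solves the linear equation and is $O(e^{at})$ on the whole cylinder. Its higher modes therefore vanish, so $U_s/\eps\to\phi e^{at}$ smoothly on compact sets.

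Our test function is
\[
u_s=\eta U_s+\eps\xi=\eps\psi+\eta(U_s-\eps\phi e^{at}).
\]
Let $I=\int\eta U_s^p\xi$. For $t\ge2$ we have $\xi=\m\phi e^{-at}+O(e^{-bt})$, and we may assume that $a<b<pa$. Therefore
\[
Y_jI=\m\int e^{-at}F(t-s)\,dt+O(e^{-bs})+O(\eps^p)=2\alpha a\,\m\,\eps+o(\eps).
\]
Next, $L_gu_s=Y_j\eta U_s^p+[L_g,\eta](U_s-\eps\phi e^{at})$. The last term is $o(\eps)$ and is supported in $Z_j\times[1,2]$, where $u_s=O(\eps)$. Since $q>2$, we obtain
\[
E_g(u_s)=Y_j(1+\eps I)+o(\eps^2).
\]
By convexity, $|u_s|^q\ge(\eta U_s)^q+q\eps(\eta U_s)^p\xi$. Hence $\|u_s\|_q^2\ge1+2\eps I+o(\eps^2)$. Altogether, $Y(g)\le Y_j-2\alpha a\,\m\,\eps^2+o(\eps^2)$.
\end{proof}

\head{3.2. Limits of metrics satisfying the strict inequality.}

\begin{Theorem}\label{closure}
If $g\in\overline\cS$ has no minimizer, then $Y(g)=Y_\infty(g)>0$ and some lowest end has zero mass.
\end{Theorem}
\begin{proof}
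By Fact \ref{AB} we have $0<Y(g)=Y_\infty(g)<Y(S^n)$. Take $g_i\in\cS$ with $g_i\to g$, and let $u_i$ be minimizers. They are bounded in $L^{1,2}$ and in $L^\infty$. Since $\|u_i\|_q=1$, their maxima $u_i(x_i)$ are bounded away from zero.

Suppose that a subsequence of $x_i$ stays in a compact set. Then a subsequence of $u_i$ converges locally to a positive solution $u\in L^{1,2}$ of $L_gu=Y(g)u^p$ with $\|u\|_q\le1$. The inequality $Y(g)\|u\|_q^2\le E_g(u)=Y(g)\|u\|_q^q$ forces $\|u\|_q=1$. Then $u$ is a minimizer, contrary to the assumption.

So we may assume that $x_i$ tends to infinity along the $j$-th end. After translation, $u_i$ subconverges to a positive solution $U$ on $Z_j\times\R$. Now $Y_j\|U\|_q^2\le Y(g)\|U\|_q^q$, while $Y(g)\le Y_j$ and $\|U\|_q\le1$. Hence this end is lowest and $\|U\|_q=1$. Thus $U$ accounts for the whole $L^q$ norm. By elliptic estimates, $u_i\to0$ uniformly on compact sets and on all the other ends.

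Fix $o\in X$. By the Harnack inequality, $u_i/u_i(o)$ subconverges to a positive solution $\psi$ of $L_g\psi=0$. On any other end, (\ref{ode}) shows that $\bar u_i$ is convex for large $i$. It is also bounded, so it is nonincreasing. Hence $\psi$ decays on the other ends. By Lemma \ref{modes} and coercivity, $\psi=c\psi_j$ for some $c>0$. Finally, (\ref{massP}) gives
\[
0=\lim_{i\to\infty} P_j(u_i)/u_i(o)^2=P_j(\psi)=-4\lambda_jc^2\m_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (a) follows from Theorem \ref{positive}, and the ``if'' half of (b) from Theorem \ref{closure}. If $u$ is a minimizer for $g$, then the metrics of Lemma \ref{decrease} satisfy $Y(g')<Y(g)\le Y_\infty(g)=Y_\infty(g')$. So $\cM\subset\overline\cS$. Lemmas \ref{variation} and \ref{decrease}, with $u=\psi_j$, show that $\m_j$ can be strictly increased by arbitrarily small perturbations. Hence each of the open conditions $\m_j\ne0$ is dense.
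\end{proof}

\section{Threshold metrics}\label{s4}
{\bf 4.1. Construction.} If all $\lambda_j\ge0$, then every slice with $t\ge1$ contributes a nonnegative amount to the energy. So $E_g(u)=\lim_TE_{g,T}(u)\in(-\infty,\infty]$ is defined for all $u\in L^{1,2}_{\rm loc}$. For such metrics put
\[
\nu(g)=\inf\Big\{E_g(u)\ \Big|\ u\in L^{1,2}_{\rm loc},\ \int_{X(1)}u^2\,d\sigma_g=1\Big\}.
\]
If $g\in\cR^+$ and $\nu(g)>0$, then $Y(g)>0$ by (\ref{garding}).

\begin{Lemma}\label{nu}
The function $\nu$ is lower semicontinuous, and it is continuous when $h$ is kept fixed. For $g\in\cR^0$, the equation $L_g\psi=0$ has a bounded positive solution if $\nu(g)=0$, and it has none if $\nu(g)>0$.
\end{Lemma}
\begin{proof}
Let $g_i\to g$, and let $u_i$ be normalized functions of bounded energy. They are bounded in $L^{1,2}(X(1))$, and $\int_{t\ge1}(\p_tu_i)^2$ is bounded. So they are bounded in every $L^{1,2}(X(T))$. A weak limit $u$ is normalized and satisfies $E_{g,T}(u)\le\liminf E_{g_i}(u_i)$ for all $T$. This proves lower semicontinuity, and it shows that the infimum is attained. For fixed $h$ the energies differ only on $X(1)$, which gives upper semicontinuity.

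Let $g\in\cR^0$. If $\nu(g)=0$, a function attaining the infimum may be taken positive, and it solves $L_g\psi=0$. On each end $\bar\psi$ is affine and $\int\psi_t^2<\infty$. So $\bar\psi$ is constant and $\psi$ is bounded. On the other hand, a bounded positive solution has $E_g(\psi)=\lim_T\alpha\int_{Z\times\{T\}}\psi\psi_t=0$ by Lemma \ref{modes}, so $\nu(g)\le0$.
\end{proof}

\begin{Proposition}\label{construct}
Assume that $\Ycyl(X)>0$. There is a path $g^\tau\in\cR^0$, $0\le\tau\le1$, with a common cross-section $h_*$, such that $\nu(g^\tau)>0$ for $\tau<1$ and $g^1$ is a threshold metric. Moreover, $h_*$ is a limit of metrics with all $\lambda_j>0$.
\end{Proposition}
\begin{proof}
Start with $g\in\cR^+$ such that $Y(g)>0$. If $n\ge6$, we perturb first $h$ and then $g$ so that their Weyl tensors vanish nowhere. This is possible by transversality: in dimension $d\ge4$, the Weyl tensor is a submersive function of the $2$-jet of the metric, with values in a space of dimension greater than $d+1$. We use here that the Weyl tensor of $h+dt^2$ vanishes only at points where $h$ has constant curvature.

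\emph{Step 1: deforming the cross-section.} Let $\beta=-\frac{(n-2)^2}{2(n-1)}$. For a function $\theta$ on $Z_j$, an integration by parts shows that the quadratic form of $\cL_{e^{2\theta}h}$ at $e^{\beta\theta}$ equals
\[
\int_{Z_j}\Big(R_h-\frac{n-2}{n-1}|d\theta|^2\Big)e^{-\theta/(n-1)}\,d\sigma_h .
\]
This is negative for a bounded, rapidly oscillating $\theta$. Scaling $\theta$ on each component, we get a path $h_s=e^{2s\theta}h$ with all $\lambda_j(h_s)>0$ for $0\le s<1$ and all $\lambda_j(h_1)=0$. Put $h_*=h_1$.

\emph{Step 2: a logarithmic neck.} We first show that
\begin{equation}\label{neumann}
E_{g,T_0}(u)\ge c\|u\|^2_{L^{1,2}(X(T_0))}
\end{equation}
for some $T_0$ and $c>0$. Let $\zeta$ equal $1$ on $X(1)$ and decrease linearly to $0$ at $t=T$. By coercivity, and because the slices contribute nonnegatively,
\[
c\|u\|^2_{L^2(X(1))}\le E_g(\zeta u)\le E_{g,T}(u)+CT^{-1}\|u\|^2_{L^{1,2}(X(T))}.
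\]
Inserting this in (\ref{garding}) gives (\ref{neumann}) for large $T_0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define $g_\delta=g$ on $X(1)$ and
\[
g_\delta=h_{\chi(\delta\log t)}+dt^2\qquad(t\ge1).
\]
The scalar curvature of $g_\delta$ differs from that of the slice by $O(\delta/t^2)$, and its volume form is uniformly comparable with that of $g$. Each slice has all $\lambda_j\ge0$. So, when $e^{1/\delta}>T_0$,
\[
E_{g_\delta,T}(u)\ge c\|u\|^2_{L^{1,2}(X(T_0))}+\int_{Z\times[T_0,T]}\Big(c\,u_t^2-C\delta\frac{u^2}{t^2}\Big)\,d\sigma_g .
\]
We apply Hardy's inequality $\int_{T_0}^Tt^{-2}u^2\le4\int_{T_0}^Tu_t^2+2u(T_0)^2/T_0$ on each line, and then the trace inequality. For small $\delta$ it follows that $E_{g_\delta}(u)$ dominates a positive multiple of $\int_Ku^2$, for every compact set $K$. Moving $g_\delta$ into $\cR$, we obtain $g^0\in\cR^0$ with $\nu(g^0)>0$. If $n\ge6$, its Weyl tensor vanishes nowhere for small $\delta$. Indeed, on the neck it is $O(\delta)$-close to that of a product $h_s+dt^2$, and $h_s$ is conformal to $h$.

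\emph{Step 3: reaching the threshold.} On a coordinate cube in $X(1)$, the metric
\[
dx_1^2+e^{2\cos Nx_1}dx_2^2+e^{-2\cos Nx_1}dx_3^2+dx_4^2+\dots+dx_n^2
\]
has scalar curvature $-2N^2\sin^2Nx_1$. For large $N$, any extension of it that agrees with $g^0$ on the ends has $\nu<0$. Join $g^0$ to such an extension by a path with fixed ends. If $n\ge6$, transversality allows us to keep the Weyl tensor nowhere zero along the whole path. Stop at the first zero of $\nu$, and apply Lemma \ref{nu}.
\end{proof}

\head{4.2. Solutions near a threshold metric.}
Conformal metrics of constant positive scalar curvature correspond, up to scale, to solutions of
\begin{equation}\label{yam}
L_gv=v^p,\qquad v>0\ \text{ on }X.
\end{equation}
We impose no condition on $v$ at infinity. Below, $\zeta_T$ denotes a cut-off function which equals $1$ for $|t|\le T$, vanishes for $|t|\ge2T$, and satisfies $|d\zeta_T|\le C/T$.

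\begin{Proposition}\label{small}
Let $g_i$ converge to a threshold metric $g_*$, and let $v_i$ solve {\rm(\ref{yam})} for $g_i$. Then $\sup_Xv_i\to0$.
\end{Proposition}
\begin{proof}
Let $x_i\in X$ be arbitrary. It suffices to show that $v_i(x_i)\to0$ along a subsequence. Translating along an end if necessary, we may assume that $(X,g_i,x_i)$ converges. The limit is either $(X,g_*)$ or a product $Z_j\times\R$ with $\lambda_j=0$. In both cases its conformal Laplacian $L$ has a bounded positive solution $\psi_*$, and
\begin{equation}\label{null}
E(\zeta_T\psi_*)=\alpha\int\psi_*^2|d\zeta_T|^2\to0\qquad(T\to\infty).
\end{equation}
Fix small balls $B''\Subset B'\Subset B$ centered at the limit point, and a smooth function $\beta\ge0$, $\beta\not\equiv0$, supported in $B$. For a smooth bounded domain $\Omega\Supset B$, let $w_\Omega>0$ solve $Lw_\Omega=\beta$ with zero boundary values. These functions increase with $\Omega$.

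We claim that $\inf_Bw_\Omega\to\infty$ as $\Omega$ exhausts the manifold. Otherwise, by the Harnack inequality, they converge to a positive solution of $Lw=\beta$. Then $E(u)\ge\int\beta u^2/w$ for all compactly supported $u$, which contradicts (\ref{null}).

For fixed $\Omega$, the solutions $w_{\Omega,i}$ for the metrics $g_i$ converge to $w_\Omega$. Green's formula and the weak Harnack inequality for supersolutions give
\[
\inf_Bw_{\Omega,i}\cdot\int_Bv_i^p\le\int\beta v_i\le C\inf_Bv_i,
\]
where $C$ does not depend on $\Omega$. Therefore
\begin{equation}\label{capacity}
\int_Bv_i^p=o(1)\inf_Bv_i .
\end{equation}
Suppose that $v_i$ is unbounded on $B''$. Fact \ref{bubble} gives values $M_i$ of $v_i$ on $B'$ with $\int_Bv_i^p\ge c/M_i$. Proposition \ref{supinf} gives $\inf_Bv_i\le C/M_i$. Together these contradict (\ref{capacity}). So $v_i$ is bounded on $B''$. Now (\ref{capacity}) and elliptic estimates show that $v_i(x_i)\to0$.
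\end{proof}

For $g\in\cR^+$ near $g_*$ we can fix a single $b>0$ such that, on every end, $A\ge b$ on $\phi^\perp$ and $a\le b/(2p)$. The constants in the next two statements are uniform for such $g$.

\begin{Lemma}\label{higher}
Let $0<v\le1$ solve $L_gv=v^p$ on an end. If $t_0\ge2$ and $\bar v'(t_0)\le\frac b{2p}\bar v(t_0)$, then $\|(\p_t+A)v^\perp(t_0)\|_{L^2(Z_j)}\le C\bar v(t_0)^p$.
\end{Lemma}
\begin{proof}
By (\ref{ode}), the function $y=\bar v'/\bar v$ satisfies $y'\le a^2-y^2$. So $y\le b/(2p)$ for all $t\ge t_0$, and (\ref{harnack}) gives $v^p\le C\bar v(t_0)^pe^{b(t-t_0)/2}$ there. The function $z=(\p_t+A)v^\perp$ is bounded in $L^2(Z_j)$ and solves $\alpha(\p_t-A)z=-(v^p)^\perp$. Hence
\[
z(t_0)=\frac1\alpha\int_{t_0}^\infty e^{-(t-t_0)A}(v^p)^\perp\,dt,
\]
and the estimate follows.
\end{proof}

\begin{Proposition}\label{sign}
Every threshold metric has a neighborhood $\cV$ such that, for $g\in\cV\cap\cR^+$, each solution of {\rm(\ref{yam})} satisfies $v\le1$ and $P_j(v)\le0$ for all $j$.
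\end{Proposition}
\begin{proof}
By Proposition \ref{small} we may assume that $\sup v$ is as small as we wish. If $\liminf_{t\to\infty}\bar v=0$, then $P_j(v)=0$. Otherwise, suitable translates of $v$ converge to a positive solution on $Z_j\times\R$ whose $\phi$-component has a minimum at $t=0$. This solution has the same Pohozaev invariant, and we call it $v$ again.

Apply Lemma \ref{higher} in both directions. At $t=0$ we get $\|(\p_t\pm A)v^\perp\|\le C\bar v^p$, and hence $\|v^\perp\|\le C\bar v^p$. Since $\bar v''(0)\ge0$, equation (\ref{ode}) gives
\[
\lambda\bar v^2\ge\bar v\int v^p\phi=\int v^q-\int v^pv^\perp\ge\int v^q-C\bar v^{2p}.
\]
By (\ref{poh}), $P_j(v)\le-(1-\frac2q)\int v^q+C\bar v^{2p}$. This is negative for small $v$, because $\int v^q\ge c\bar v^q$ and $2p>q$.
\end{proof}

\section{Non-existence of constant scalar curvature metrics}\label{s5}
Both theorems of this section use the following observation.

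\begin{Lemma}\label{limit}
Let $\cV$ be as in Proposition \ref{sign}. Suppose that $g_i\in\cV\cap\cR^+$ converge to $g_\infty\in\cR^0$, and that $v_i$ solves {\rm(\ref{yam})} for $g_i$. Fix $o\in X$. Then a subsequence of $v_i/v_i(o)$ converges locally smoothly to a bounded positive solution of $L_{g_\infty}\psi=0$, and $\bar\psi$ is constant on each end.
\end{Lemma}
\begin{proof}
The equation (\ref{yam}) has no solution for $g_\infty$. Indeed, on an end $\bar v$ would be positive and concave, hence nondecreasing. Then (\ref{ode}) and H\"older's inequality would give $\bar v''\le-c<0$, which is absurd. As $v_i\le1$, it follows that $v_i\to0$ locally. By the Harnack inequality, $v_i/v_i(o)$ subconverges to a positive solution $\psi$ of the linear equation. On each end,
\[
\alpha(\bar\psi')^2=P_j(\psi)=\lim P_j(v_i)/v_i(o)^2\le0 .
\]
So $\bar\psi$ is constant, and $\psi$ is bounded by Lemma \ref{modes}.
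\end{proof}

\begin{proof}[Proof of Theorem B]
If $\Ycyl(X)\le0$, then $\cR^+=\cS$. So (iii) implies (i), and (i) implies (ii). It remains to construct $\mathcal O$ when $\Ycyl(X)>0$.

Let $g^\tau$ be the path of Proposition \ref{construct}, and let $\cV$ be an open neighborhood of $g^1$ as in Proposition \ref{sign}. Fix $\tau<1$ with $g^\tau\in\cV$. Since $\nu(g^\tau)>0$, the operator $L_{g^\tau}$ has no bounded positive solution. By Lemmas \ref{nu} and \ref{limit}, there is an open neighborhood $\cV'$ of $g^\tau$ such that every $g$ in
\[
\mathcal O=\cV'\cap\cR^+
\]
has $\nu(g)>0$ and admits no solution of (\ref{yam}). The set $\mathcal O$ is nonempty. Indeed, it contains $g^\tau+\eta\,(h_s-h_*)$ for $s$ slightly less than $1$, where $\eta$ vanishes on $X(0)$ and equals $1$ for $t\ge1$.

Let $g\in\mathcal O$. Then $Y(g)>0$, so a minimizer would give a solution of (\ref{yam}). Hence there is no minimizer, and $Y(g)=Y_\infty(g)$.

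Suppose that $v>0$ solves $L_gv=-v^p$. With $\zeta=\zeta_T^n$, Young's inequality gives
\[
E_g(\zeta v)+\int\zeta^2v^q=\alpha\int|d\zeta|^2v^2\le\frac12\int\zeta^2v^q+CT^{1-n}.
\]
Since $E_g\ge0$, letting $T\to\infty$ gives $v=0$, a contradiction. Finally, a positive solution of $L_g\psi=0$ is not in $L^{1,2}$, by coercivity. By Lemma \ref{modes} it grows exponentially on some end, so the corresponding metric has infinite volume.
\end{proof}

\begin{proof}[Proof of Theorem C]
Theorem \ref{positive} and Fact \ref{AB} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Suppose that (iv)$\Rightarrow$(i) fails arbitrarily close to a threshold metric $g_*$. Then there are $g_i\to g_*$ in $\cR^+$ with $Y(g_i)>0$ and nonpositive mass, together with solutions $v_i$ of (\ref{yam}). By Lemma \ref{limit} we may assume that $v_i/v_i(o)\to\psi_*$, with $\bar\psi_*$ constant.

Fix $T\ge2$ and take $i$ large. We drop the index $i$ and evaluate at $t=T$. Let $\psi$ be the function that defines the mass of $g_i$. Since $\bar v'/\bar v\to0$, Lemma \ref{higher} applies. Green's formula on $X(T)$ and Lemma \ref{modes} give
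\[
\frac1\alpha\int_{X(T)}\psi v^p=\bar v\bar\psi'-\bar\psi\bar v'-\big\langle\psi^\perp,(\p_t+A)v^\perp\big\rangle .
\]
By the Harnack inequality, $\psi\le C_T\bar\psi$ and $v\le C_T\bar v$ on $X(T)$. Since the mass is nonpositive, $\bar\psi'\ge a\bar\psi$. Therefore $\bar v'/\bar v\ge a-C_T\bar v^{p-1}$. Using $y^2-a^2\ge2a(y-a)$, we obtain
\[
\alpha(\bar v')^2-\lambda\bar v^2\ge-2\alpha aC_T\bar v^q .
\]
By the convergence to $\psi_*$ and Lemma \ref{modes}, we also have $\|(\p_t-A)v^\perp\|\le(Ce^{-bT}+o(1))\bar v$. Now (\ref{poh}) and Lemma \ref{higher} give
\[
P_1(v)\ge\big(c-2\alpha aC_T-Ce^{-bT}-o(1)\big)\bar v^q,
\]
where $c>0$ and $C$ do not depend on $T$. Choose $T$ large, and then let $i\to\infty$, so that $a\to0$. We find $P_1(v)>0$, which contradicts Proposition \ref{sign}. This proves the equivalence.

For the last assertion, take $g_*=g^1$ from Proposition \ref{construct}. Choose a convex open neighborhood of $g_*$ in which the equivalence and Proposition \ref{sign} hold. It contains $g^\tau$ for some $\tau<1$. By Lemma \ref{decrease} and (\ref{null}), it also contains a metric $g'$ with cross-section $h_*$ and $E_{g'}(\zeta_T\psi_*)<0$ for some $T$. Add $\eta\,(h_s-h_*)$ to both metrics, with $s<1$ close to $1$. The segment between the two resulting metrics lies in $\cR^+$ and in our neighborhood. It starts outside $\cS$, by the proof of Theorem B, and it ends at a metric with $Y<0$, hence in $\cS$. So it contains some $g\in\overline\cS\setminus\cS$. This $g$ has no minimizer, by the equivalence, and its mass is zero by Theorem \ref{closure}.
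\end{proof}

\section{Canonical cylindrical manifolds}\label{s6}
{\bf 6.1. First variation.} Let $X=Z\times\R$ with $Z$ connected, and put $X(1)=Z\times[-1,1]$ and $g_h=h+dt^2$. For a compactly supported trace-free tensor $k$,
\[
\Phi(w,k):=\frac d{ds}\Big|_{s=0}E_{g_he^{sk}}(w)=-\int\langle T_w,k\rangle\,d\sigma_{g_h},
\]
where $T_w$ is the trace-free part of $w^2\operatorname{Ric}-\nabla^2(w^2)+\alpha\,dw\otimes dw$.

Fix a metric $h_0$ with $\cL_{h_0}>0$ which is not a round sphere. By Facts \ref{AB} and \ref{bubble}, there are a neighborhood $\mathcal N$ of $h_0$ and a constant $K$ with the following property. If $h\in\mathcal N$ and $g$ is uniformly $C^3$-close to $g_h$, then every minimizer of $g$ satisfies $Y(g)u^{p-1}\le K$.

Fix $o\in Z\times\{0\}$. Let $\cF(h)$ be the set of positive functions $w$ on $Z\times\R$ such that, for some constant $\kappa\ge0$,
\[
L_{g_h}w=\kappa w^p,\qquad \kappa w^{p-1}\le K,\qquad w(o)=1 .
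\]
This set is compact in $C^\infty_{\rm loc}$, and it contains multiples of $\phi e^{at}$ and $\phi e^{-at}$. Call $h\in\mathcal N$ \emph{flexible} if some trace-free $k$ supported in $Z\times(-1,1)$ satisfies
\begin{equation}\label{flex}
\Phi(w,k)>0\qquad\text{for all }w\in\cF(h).
\end{equation}
The separation argument below is familiar from the study of extremal conformal classes; see Macbeth \cite{Mac}.

\begin{Proposition}\label{generic}
The flexible metrics are open and dense in $\mathcal N$.
\end{Proposition}
\begin{proof}
If $h_i\to h$, then any sequence $w_i\in\cF(h_i)$ subconverges to an element of $\cF(h)$. This gives openness.

If density fails, there are $h_1\in\mathcal N$, $m\ge2$ and $\delta>0$ such that every smooth $h$ with $\|h-h_1\|_{C^{m,1/2}}<\delta$ lies in $\mathcal N$ and is not flexible. Consider such an $h$. The Harnack and Schauder estimates bound $w$ and $1/w$ in $C^{m,1/2}(X(1))$, uniformly in $h$ and in $w\in\cF(h)$. The coefficients of the equation do not depend on $t$, so $w_t$ and $w_{tt}$ obey the same bounds. Using the equation to eliminate $\Delta w$, we find
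\[
T_w(\p_t,\p_t)=-\frac{R_hw^2}{2(n-1)}+F_w,
\]
where
\[
F_w=\alpha w_t^2-(w^2)_{tt}-\frac{\alpha-2}n|dw|^2-\frac{2\kappa}{n\alpha}w^q
\]
is uniformly bounded in $C^{m-1,1/2}(X(1))$.

Since $h$ is not flexible, the Hahn--Banach theorem shows that $0$ lies in the closed convex hull of $\{T_w\mid w\in\cF(h)\}$ in $L^2(X(1))$. Hence $R_h$ is an $L^2$ limit of quotients of convex combinations,
\[
2(n-1)\sum_l\mu_lF_{w_l}\Big/\sum_l\mu_lw_l^2 .
\]
So $R_h$ is bounded in $C^{m-1,1/2}$, uniformly in $h$.

Now take $h=e^{2\theta}h_1$ with $\theta=\delta'N^{-m-1/2}\zeta\cos Nx^1$, where $\zeta$ is a cut-off function in a chart and $\delta'$ is small. These metrics stay $\delta$-close to $h_1$ in $C^{m,1/2}$, but $\|R_h\|_{C^{m-1,1/2}}\to\infty$ as $N\to\infty$. This is a contradiction.
\end{proof}

\head{6.2. Perturbations of the cylinder.}

\begin{proof}[Proof of Theorem D]
The metrics $h_0$ considered above are dense. By Proposition \ref{generic}, it suffices to treat a flexible $h$. Let $k$ satisfy (\ref{flex}), and put $g_s=g_he^{sk}$.

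Suppose that $g_s$ has a minimizer $u_s$ for a sequence $s\downarrow0$. A subsequence of $u_s/u_s(o)$ converges to some $w\in\cF(h)$. Therefore
\[
E_{g_s}(u_s)-E_{g_h}(u_s)=s\,u_s(o)^2\big(\Phi(w,k)+o(1)\big)>0 .
\]
The two metrics have the same volume form, so $Y(g_s)>Y(g_h)=Y_\infty(g_s)$. This contradicts Fact \ref{AB}(i). Thus $g_s\notin\cM$ for small $s>0$.

Both masses of $g_h$ vanish. By Lemma \ref{variation} and (\ref{flex}), both masses of $g_s$ are negative for small $s>0$. By Theorem A, $g_s$ lies in the open set $\cR^+\setminus\overline\cS$, which is disjoint from $\cM$.
\end{proof}

We finish by showing that Theorem A(b) gives minimizers which the strict inequality does not.

\begin{Proposition}\label{example}
If $h$ is flexible, then there is a compactly supported perturbation $g$ of $g_h$ with negative masses and $Y(g)=Y_\infty(g)$ which has a minimizer.
\end{Proposition}
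\begin{proof}
Let $k$ satisfy (\ref{flex}), and let $U$ be a minimizer of $g_h$. For $0\le\tau\le1$ put
\[
k_\tau(x,t)=k(x,t-T)+k(x,t+T)-\tau k(x,t).
\]
Up to normalization, $\cF(h)$ is invariant under translations, so $\Phi(\cdot,k_0)>0$ on $\cF(h)$. Since $U$ decays and $\Phi(U,k)>0$, we can fix $T$ with $\Phi(U,k_1)<0$. For all $\tau$,
\[
\Phi(\phi e^{\pm at},k_\tau)=(2\cosh2aT-\tau)\,\Phi(\phi e^{\pm at},k)>0 .
\]
Let the ends begin at $|t|=T+1$, and take $s>0$ small. The path $\tau\mapsto g_he^{sk_\tau}$ has negative masses throughout, by Lemma \ref{variation}. It starts outside $\cS$, by the preceding proof. It ends in $\cS$, as the test function $U$ shows. So it meets $\overline\cS\setminus\cS$, and there Theorem A(b) gives a minimizer.
\end{proof}

\section{Appendix}
Here we prove the local estimate used in Proposition \ref{small}. For $n=3,4$ it is due to Li and Zhang \cite{LZ1}. In the other dimensions it is a local form of the blow-up analysis begun by Schoen and developed by Druet \cite{Dr2}, Li and Zhang \cite{LZ2}, and Marques \cite{Ma}. The proof of Claim \ref{error} follows an idea of Chen and Lin \cite{CL}. We claim no originality here. A proof is included because we need varying metrics and solutions without global bounds.

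\begin{Proposition}\label{supinf}
Let $g_i\to g$ smoothly near a closed ball $\overline B$. If $n\ge6$, assume that the Weyl tensor $W_g$ vanishes nowhere on $\overline B$. Let $v_i>0$ solve $L_{g_i}v_i=v_i^p$ near $\overline B$. Then $\sup_{B'}v_i\cdot\inf_Bv_i$ is bounded for every $B'\Subset B$.
\end{Proposition}
\begin{proof}
Suppose that this product tends to infinity. We omit the index $i$ and pass to subsequences freely. Multiplying $v$ by a constant, we write the equation as $-\Delta v+\alpha^{-1}Rv=n(n-2)v^p$. Put $\jy=(1+|y|^2)^{1/2}$ and $U=\jy^{2-n}$. Testing with the first Dirichlet eigenfunction shows that $\inf_Bv$ is bounded.

Maximize $\operatorname{dist}(\cdot,\p B)^{n-2}v$ over $B$. By \cite{CGS}, the rescalings at the maximum point converge to a bubble. We move to the nearby local maximum $x_0$ of $v$, and put $M=v(x_0)$. This gives radii $\rho$, which we may take tending to zero, such that
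\[
v\le2^{n-1}M\ \text{ on }B_\rho(x_0),\qquad \rho^{n-2}M\inf_Bv\to\infty .
\]
We pass to conformal normal coordinates at $x_0$ \cite{LP,Gu}, with a conformal factor that has value $1$ and zero gradient at $x_0$. These are normal coordinates in which
\[
\det g=1,\qquad R=O(|x|^2),\qquad \Delta R(0)=-\tfrac16|W(0)|^2,
\]
and all bounds are uniform in $i$. Put
\[
\eps=M^{-2/(n-2)},\qquad V(y)=M^{-1}v(\eps y),\qquad \gamma_{ab}(y)=g_{ab}(\eps y),\qquad \Lambda=\rho/(2\eps).
\]
On $B_\Lambda$ we have $V\le2^n$, $V(0)=1$, $\nabla V(0)=0$ and $\Lambda^{n-2}\inf V\to\infty$. Moreover $V\to U$ in $C^2_{\rm loc}$, and
\[
|\gamma_{ab}-\delta_{ab}|+|y||\p\gamma|\le C\eps^2|y|^2,\qquad |R_\gamma|\le C\eps^4|y|^2 .
\]
Fix a small $\delta=\delta(n)>0$. Let $\ell$ be the first radius at which $V=(1+\delta)U$ at some point. Then $\ell\to\infty$ and $\ell/\Lambda\to0$. In particular $r:=\eps\ell\to0$.

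\begin{Claim}
We have $V\le CU$ on $B_{2\ell}$. Moreover, $\ell^{n-2}V(\ell z)\to|z|^{2-n}+\Theta(z)$ in $C^2_{\rm loc}(B_2\setminus\{0\})$, where $\Theta$ is harmonic on $B_2$ and $\Theta(0)>0$.
\end{Claim}

The functions $\ell^{n-2}V(\ell z)$ are positive supersolutions for operators converging to $-\Delta$, and they are at most $(1+\delta)|z|^{2-n}$ on $B_1$. By the weak Harnack inequality they converge weakly to a nonnegative superharmonic function on $\R^n$. Its Riesz measure is the limit of the measures $n(n-2)V^pdy$, written in the variable $z$. By dominated convergence, this measure agrees on $B_1$ with that of $|z|^{2-n}$. So the limit is $|z|^{2-n}+\Theta$, where $\Theta\ge0$ is superharmonic and $\Theta\le\delta|z|^{2-n}$ on $B_1$. The Riesz measure of $\Theta$ therefore has mass at most $C(n)\delta$ on $\overline B_4$, and
\[
\int_{\ell/2\le|y|\le4\ell}V^p\,dy\le C(n)\delta+o(1).
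\]
Suppose that $\ell^{(n-2)/2}V$ were unbounded on $\{\ell\le|y|\le3\ell\}$. Apply Fact \ref{bubble} to $\ell^{(n-2)/2}V(\ell z)$. Since $V\le2^n$, it would bound the last integral from below by a positive dimensional constant. This is impossible for small $\delta$. So $\ell^2V^{p-1}$ is bounded on $\{\ell/2\le|y|\le3\ell\}$. The Harnack inequality now gives $V\le CU$ on $B_{2\ell}$ and the stated convergence, with $\Theta$ harmonic on $B_2$. Finally, $\Theta=\delta$ at some point of the unit sphere, so $\Theta(0)>0$. This proves the claim.

Put $w=V-U$. Let $\omega=\ell^{2-n}$ if $n\le5$, and $\omega=\ell^{2-n}+\eps^3\jy^{5-n}$ if $n\ge6$.

\begin{Claim}\label{error}
On $B_\ell$ we have $|w|+\jy|\nabla w|+\jy^2|\nabla^2w|\le C\omega$.
\end{Claim}

Since $U$ is radial, $\Delta_\gamma U=\Delta U$. So on $B_{2\ell}$,
\[
-\Delta_\gamma w=Qw-\alpha^{-1}R_\gamma V,\qquad 0\le Q\le C\jy^{-4},\qquad |R_\gamma V|\le C\eps^4\jy^{4-n}.
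\]
On the boundary, $|w|\le C\ell^{2-n}$. The Green function of $\Delta_\gamma$ is at most $C|y-y'|^{2-n}$. The potential of $R_\gamma V$ is $O(\omega)$: for $n\le5$ it is $O(\eps^4\ell^{6-n})$, and for $n\ge6$ we use $|R_\gamma V|\le C\eps^3\jy^{3-n}$. With $N=\max|w|/\omega$, Green's representation formula thus gives
\[
|w|\le C\omega\,(1+N\jy^{-1}).
\]
If $N\to\infty$, the maximum of $|w|/\omega$ is attained in a fixed ball. Then $w/(N\omega(0))$ converges to a nonzero decaying solution of $-\Delta w_\infty=n(n+2)U^{p-1}w_\infty$ which vanishes at the origin together with its gradient. But every decaying solution is a linear combination of the $\p_aU$ and of $DU$, where $D=y\cdot\nabla+\frac{n-2}2$; see \cite{BE,CL}. No nonzero combination vanishes to first order at the origin. So $N$ is bounded. Schauder estimates on balls of radius $\jy/2$ complete the proof of the claim.

Now multiply the equation for $V$ by $DV$ and integrate over $B_\ell$. This gives the Pohozaev identity
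\begin{multline*}
\int_{\p B_\ell}\Big(\frac{n-2}2V\p_\nu V-\frac\ell2|\nabla V|^2+\ell(\p_\nu V)^2+\frac{(n-2)^2}2\ell V^q\Big)\\
=\frac1\alpha\int_{B_\ell}R_\gamma V\,DV-\int_{B_\ell}DV\,(\Delta_\gamma-\Delta)V .
\end{multline*}
By the first claim, the left side equals
\begin{equation}\label{left}
-\Big(\tfrac12(n-2)^2\operatorname{Vol}(S^{n-1})\,\Theta(0)+o(1)\Big)\ell^{2-n}.
\end{equation}
Let $\mathcal E$ denote a quantity which is $o(\ell^{2-n})$ if $n\le5$, and $o(\ell^{2-n})+o(\eps^4)$ if $n\ge6$. We have $\Delta_\gamma-\Delta=\p_a(\gamma^{ab}-\delta^{ab})\p_b$ and $(\gamma^{ab}-\delta^{ab})y_b=0$. So this operator annihilates radial functions, and its values are orthogonal to radial functions on $B_\ell$. By Claim \ref{error},
\begin{align*}
\int DV(\Delta_\gamma-\Delta)V&=\int Dw\,(\Delta_\gamma-\Delta)w=O\Big(\eps^2\int\omega^2\Big)=\mathcal E,\\
\int R_\gamma(V\,DV-U\,DU)&=O\Big(\eps^4\int\jy^{4-n}\omega\Big)=\mathcal E .
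\end{align*}
Indeed, the first term of $\omega$ contributes $O(r^2\ell^{2-n})$, and the second, if present, contributes $O(r^3\eps^4)$.

If $n\le5$, then $\int R_\gamma U\,DU=O(\eps^4\ell^{6-n})=\mathcal E$ as well. If $n\ge6$, averaging $R_\gamma$ over spheres gives
\[
\int_{B_\ell}R_\gamma U\,DU=-\frac{|W(0)|^2}{12n}\,\eps^4\int_{B_\ell}|y|^2U\,DU+O(r\eps^4).
\]
Here $\int_{B_\ell}|y|^2U\,DU=-2\int_{B_\ell}|y|^2U^2+O(\ell^{6-n})\le-c<0$ for large $\ell$. Since $|W(0)|$ is bounded away from zero, $\int R_\gamma U\,DU\ge c\eps^4$.

In every dimension, the right side of the Pohozaev identity is therefore at least $-o(\ell^{2-n})$. This contradicts (\ref{left}), because $\Theta(0)>0$.
\end{proof}

\end{document}
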